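\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1}. \textit{#2}\par}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pB}{\mathsf{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}

\title{Hearing a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

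\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of a random regular graph obey universal limit laws. We ask how
much of the graph itself they retain. For every fixed $d\geq3$, we prove that the
number of spectra of $d$-regular graphs on $n$ vertices equals the number of such
graphs, which is $n^{(d/2-1+o(1))n}$, up to a factor of $\exp(n^{3/4+o(1)})$. In
fact, a random $d$-regular graph can be recovered from a single spectrum once a
fixed graph with $n^{3/4+o(1)}$ vertices is attached to it. With nothing attached,
it is determined by the spectra of $O(\log^2n)$ principal minors. Our tools are a
sequence of growing random regular graphs, which we use to bound eigenvalue
multiplicities over all fields at once, and an entropy sieve for integer
polynomials.
\end{abstract}

\section{Introduction}

\subsection{How much does the spectrum remember?}

Johnson's thesis \cite{Joh}, together with \cite{DJPP,JP}, compares the eigenvalues
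of a random $d$-regular graph with those of a Wigner matrix. It works through the
numbers of cyclically non-backtracking walks, which carry the same information as
the spectrum \cite[Proposition~3.3]{Joh}. Up to a small multiple of $\log n$ in
length, these numbers are described by independent Poisson variables. This gives
the fluctuations of linear statistics, both for one graph and for a growing
sequence of graphs that imitates the minors of a random matrix. Much finer
comparisons have since been made: at mesoscopic scales \cite{Lee}, at the spectral
edge \cite{HMY}, and in the bulk \cite{HHW,OAI}.

Each of these theorems describes a small part of the spectrum, and says that this
part forgets the graph. Taken as a whole, the spectrum should behave in the opposite
way. The eigenvalues of a Gaussian matrix say nothing about its eigenvectors. For
graphs, a conjecture going back to van Dam and Haemers \cite{vDH} holds that almost
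all are determined by their spectra. Equivalently, there should be asymptotically as
many spectra as graphs. For regular graphs, the corresponding statement is that the
walk counts of \cite{Joh}, continued to all lengths, identify the graph.

Koval and Kwan \cite{KK} showed that $e^{cn}$ graphs on $n$ vertices are determined
by their spectra, and they asked for better lower bounds on the number of different
spectra. Xiang \cite{Xiang} recently proved that almost every graph is determined by
its spectrum together with that of its complement, so the number of spectra is at
least about the square root of the number of graphs. This concerns dense graphs, and
for a regular graph the spectrum of the complement adds no information. Sparse
Erd\H{o}s--R\'enyi graphs are considered in \cite{VV}. For regular graphs of fixed
degree, we know of no published superexponential bound.

\subsection{Arithmetic methods applied to random regular graphs}

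We use the fact that the adjacency matrix $A$ has integer entries. If the vectors
$A^j\1_v$, for $v$ in a set $T$, span the lattice $\ZZ^n$, then the walk counts
between vertices of $T$ give this lattice with its inner product. The vertices are
then its shortest vectors, up to sign. This is a version of the walk matrix argument
of Wang and Xu \cite{WX}. To apply it, we must control the eigenvectors of $A$ modulo
every prime, including primes exponentially large in $n$.

We get this control by following an eigenspace along a growing random regular graph,
much as in the Aizenman--Sims--Starr computations of rank in \cite{CEGHR,HMZ}. We
also take the technique of pinning from those papers. The dimension has negative
drift because of a linear-algebraic form of the star--edge entropy inequality
\cite{BS}. We separate the drift from a forward and a backward martingale, in the
manner of Lyons and Zheng \cite{LZ}, and we handle large primes with watch lists as
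in Nguyen and Wood \cite{NW}.

To compress the data at $T$ into one spectrum, we attach graphs that reveal a
characteristic polynomial modulo many prescribed polynomials. The ring $\ZZ[z]$ has
dimension two, so $k_1$ moduli of one kind and $k_2$ of another meet in $k_1k_2$
places. We show that they separate most members of any set of entropy much less than
$k_1k_2$. The argument was suggested by Green's hyperplane restriction theorem
\cite{Green} and Gallagher's larger sieve \cite{Gal}.

\subsection{The results of this paper}

Throughout, $d\geq3$ is fixed, $dn$ is even, and constants may depend on $d$. We
write a.a.s.\ for ``with probability tending to one.'' Let $g_d(n)$ be the number of
isomorphism classes of simple $d$-regular graphs on $n$ vertices.

\begin{thm}\label{thm:count}
For all large $n$, the connected simple $d$-regular graphs on $n$ vertices have at
least
\[
  g_d(n)\exp\bigl(-Cn^{3/4}\log^5n\bigr)
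\]
different spectra.
\end{thm}

Since $\log g_d(n)=(d/2-1)n\log n+c_dn+O(\log n)$, this determines both the
$n\log n$ term and the linear term in the logarithm of the number of spectra. The
same count holds for Laplacian spectra, Ihara zeta functions, and sequences of
cyclically non-backtracking walk counts, as these are equivalent data for
$d$-regular graphs on $n$ vertices. We deduce it from Theorem~\ref{thm:plugs}, which
recovers a random regular graph from one spectrum after a fixed small graph has been
attached.

Our second result concerns the random graph with nothing attached. It says that a few
minors already remember everything.

\begin{thm}\label{thm:minors}
Let $G$ be a uniformly random simple $d$-regular graph on $\{1,\ldots,n\}$, and let
$t=\lceil C\log n\rceil$ with $C$ large enough. A.a.s., $G$ has the following
property. If $G'$ is any graph on $\{1,\ldots,n\}$ such that $G'-U$ and $G-U$ are
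cospectral for all $U\subseteq\{1,\ldots,t\}$ with $|U|\leq2$, then $G'\cong G$.
\end{thm}

We do not prove that a random regular graph is determined by its own spectrum alone.
That would amount to replacing the subexponential factor in
Theorem~\ref{thm:count} by $1-o(1)$, and it remains open.

Section~\ref{sec:mult} bounds eigenvalue multiplicities. We prove
Theorem~\ref{thm:minors} in Section~\ref{sec:minors} and Theorem~\ref{thm:count} in
Section~\ref{sec:count}.

\subsection{Models of random regular graphs}\label{sec:models}

\subsubsection*{The pairing and uniform models}
In the \emph{pairing model}, each vertex has $d$ half-edges, and all $dn$ half-edges
are matched uniformly at random. A loop adds $2$ to the diagonal of $A$. Conditioning
the result to be simple gives the \emph{uniform model}. We use four standard facts.
\begin{enumerate}[(F1)]
\item The pairing model is simple with probability bounded away from zero
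\cite{Wor}.
\item Let $X$ be a function of the pairing that changes by $O(1)$ when two pairs are
re-paired. Then $\P[|X-\E X|\geq s]\leq2e^{-cs^2/n}$ \cite[Theorem~2.19]{Wor}.
\item In the uniform model, for each $\epsilon>0$, a.a.s.\ all eigenvalues but the
largest are at most $2\sqrt{d-1}+\epsilon$ in absolute value \cite{Fri}; see
\cite[Proposition~3.4]{Joh}. In particular, the graph is a.a.s.\ connected.
\item The number of labeled simple $d$-regular graphs is asymptotic both to
$n!\,g_d(n)$ and to $e^{-(d^2-1)/4}(dn-1)!!/(d!)^n$ \cite{Bol}.
\end{enumerate}

\subsubsection*{Growing random regular graphs}
The following is a variant of the process in \cite{JP} and
\cite[Remark~4.7]{Joh}. It is easiest to define in reverse. Draw $G_N$ from the
pairing model on $N$ vertices. Given $G_n$, delete a uniformly random pair $W_n$ of
vertices along with their half-edges, and match the half-edges left free uniformly
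at random. Call the result $G_{n-2}$. Let $E_n$ be the set of new edges, and let
$U_n$ consist of $W_n$ and its neighbors in $G_n$.

Condition on the vertex sets of $G_n$ and $G_{n-2}$ and on $|E_n|$. By induction, the
law of $(G_{n-2},E_n)$ is invariant under all permutations of the half-edges of
$G_{n-2}$, so it is uniform. Hence every $G_n$ is drawn from the pairing model. Also,
$|E_n|=d$ unless $W_n$ spans an edge. This gives a description in forward time:
\begin{equation}\label{eq:forward}
\parbox{0.85\textwidth}{Given $G_{n-2}$ and all the steps below it, the law of $E_n$
is within $O(1/n)$ in total variation of that of $d$ independent uniform edges of
$G_{n-2}$.}
\end{equation}

\section{Eigenvalue multiplicities over all fields}\label{sec:mult}

Over $\RR$, eigenvalue multiplicities are bounded by local laws such as \cite{HY}.
Modulo a fixed prime, precise results for particular eigenvalues appear in
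\cite{Huang,Mes}. We need one bound that holds for all primes and all eigenvalues
simultaneously.

\begin{thm}\label{thm:mult}
In the pairing model on $N$ vertices, with probability $1-O(N^{-3/2})$,
\[
  \dim_F\ker(A-\lambda I)\leq C\log N
  \qquad\text{for every field $F$ and every $\lambda\in F$.}
\]
\end{thm}

\subsection{Preliminaries}

Eigenvalues are algebraic over the prime field, so it is enough to take $F=\CC$ and
$F=\Fp$. We regard the field as part of the datum $\lambda$. For a multigraph $G$
with vertex set $V$, put $K_\lambda(G)=\ker(A-\lambda I)\subseteq F^V$. If
$K\subseteq F^V$ is a subspace and $U\subseteq V$, let $K[U]$ be the subspace of
vectors vanishing on $U$, and let
\[
  \rk_K(U)=\dim K-\dim K[U].
\]
This is subadditive in $U$ and at most $|U|$. In this notation, an edge or set of
edges stands for its set of endpoints.

For $S\subseteq V$, let $e(S)$ count the edges within $S$, let $B(S)$ be the set of
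vertices outside $S$ with a neighbor in $S$, and define
\[
  \ex(S)=e(S)+|B(S)|-|S|.
\]
Call $S$ a \emph{fort} if no vertex outside $S$ sends exactly one edge to $S$. The
\emph{support} of a subspace is the set of vertices where it does not vanish
identically. By the eigenvalue equation, the support of any subspace of
$K_\lambda(G)$ is a fort.

\begin{lem}\label{lem:fort}
There are constants $c_0,C_0>0$ such that the following hold in the pairing model on
$n$ vertices.
\begin{enumerate}[(a)]
\item A.a.s., every nonempty fort has at least $c_0n$ vertices.
\item With probability $1-O(n^{-10})$, every fort $S$ with $|S|>C_0$ has
$\ex(S)\geq c_0n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a fort, let $B=B(S)$, and let $\partial$ be the number of edges between
them. Then $d|S|=2e(S)+\partial$ and $\partial\geq2|B|$. In particular
$|B|\leq d|S|/2$, and so
\[
  e(S\cup B)\geq\tfrac d2|S|+|B|\geq\tfrac65|S\cup B|.
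\]
By exposing the partners of half-edges one at a time, the probability that some set
of $u\leq n/4$ vertices spans at least $6u/5$ edges is at most
$\binom nu2^{du}(2u/n)^{6u/5}\leq(C(u/n)^{1/5})^u$. For small $c$, the sum of this
over $1\leq u\leq cn$ is $o(1)$. The sum over $C_0<u\leq cn$ is $O(n^{-10})$ if
$C_0$ is large. This proves (a), and it reduces (b) to sets with $|S|\geq c'n$.

For any set $S$, let $\partial'$ count the edges from $B$ to the complement of
$S\cup B$, and let $y=\1_S-\1_B$. Since $d|B|=\partial+2e(B)+\partial'$,
\[
  d\ex(S)=(d-2)e(S)+2e(B)+\partial'\geq\tfrac14\,y^T(dI+A)y
  \geq\tfrac14(d+\lambda_{\min})|S|.
\]
By (F1) and (F3), the minimum of $\ex(S)$ over all sets with $|S|\geq c'n$ is at
least $c''n$ with probability bounded away from zero. By (F2), it is at least
$c''n/2$ except with exponentially small probability.
\end{proof}

Write $N[v]$ for the set consisting of $v$ and its neighbors.

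\begin{lem}\label{lem:staredge}
Let $K\subseteq K_\lambda(G)$ have support $S$, and suppose that $b_2$ edges $e$
have $\rk_K(e)=2$. Then
\[
  \sum_e\rk_K(e)-\sum_v\rk_K(N[v])\geq\ex(S)-2b_2.
\]
\end{lem}

\begin{proof}
With $B$ and $\partial$ as above, the first sum is at least $e(S)+\partial$. If
$v\in S$ and the edge $vw$ has rank one, then $x_w$ is a fixed multiple of $x_v$ on
$K$. So the vertices of $S$ contribute at most $|S|+2b_2$ to the second sum. If
$v\in B$ sends $j$ edges to $S$, then $\rk_K(N[v])\leq j-1$: either two of these edges
have the same endpoint, or the eigenvalue equation at $v$ is a nontrivial relation
among their endpoints. So $B$ contributes at most $\partial-|B|$. The other vertices
contribute nothing.
\end{proof}

\subsection{Watch lists and pinning}

For the rest of this section, $k=\lceil\log N\rceil$ and $\sqrt N\leq n\leq N$.

Let $G$ be a multigraph with $n$ vertices and degrees at most $d$, and let $m(G)$ be
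the largest multiplicity of one of its complex eigenvalues. The minimal polynomial
of $A$ over $\QQ$ is squarefree, and its discriminant is an integer between $1$ and
$(2d)^{n^2}$. The \emph{watch list} $\Ll(G)$ consists of the eigenvalues of $A$ in
$\CC$ and in $\Fp$ for the primes $p$ dividing this discriminant. It has $O(n^3)$
elements. The characteristic polynomial divides the $m(G)$th power of the minimal
polynomial, so every $\lambda$ with $\dim K_\lambda(G)>m(G)$ is on the list.

Call $\lambda$ \emph{conspicuous} for $G$ if
\[
  \lambda\in\CC\text{ and }\dim K_\lambda(G)>2k,
  \qquad\text{or}\qquad \dim K_\lambda(G)>m(G)+4k.
\]
Deleting at most $k$ edges changes $A$ by a matrix of rank at most $2k$. Hence a
conspicuous $\lambda$ is on the watch list of $G$ and of every graph obtained from
$G$ in this way.

Now let $G$ be $d$-regular and let $K=K_\lambda(G)$. Choose $j$ uniformly from
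$\{0,\ldots,k-1\}$, let $T$ consist of $j$ independent uniform edges, and let $e$ be
one more independent uniform edge. Averaging over these choices only, define
\[
  \Psi(G)=\E_T\dim K[T],\qquad \rho_G(U)=\E_T\rk_{K[T]}(U),\qquad
  b(G)=\P_{T,e}\bigl[\rk_{K[T]}(e)=2\bigr].
\]
All three depend on $\lambda$. Note that $\dim K-2k\leq\Psi(G)\leq\dim K$.

\begin{lem}\label{lem:ranktwo}
Fix $\delta>0$. In the pairing model on $n$ vertices, with probability
$1-O(n^{-10})$, we have $b(G)\leq\delta$ for every conspicuous $\lambda$.
\end{lem}

\begin{proof}
Let $e_1,\ldots,e_k$ be a uniformly random sequence of distinct edges, and let $O$
be $G$ with these edges deleted. Let $Z_\lambda$ count the indices $j$ for which
$e_j$ has rank two for $K_\lambda(G)[e_1,\ldots,e_{j-1}]$. If $b(G)>\delta$, then
$\E[Z_\lambda\mid G]\geq(\delta-o(1))k$, and so
$\P[Z_\lambda\geq\delta k/2\mid G]\geq\delta/3$. It therefore suffices to bound the
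probability that $Z_\lambda\geq\delta k/2$ for some $\lambda\in\Ll(O)$.

Condition on $O$, fix $\lambda\in\Ll(O)$, and reveal $e_k,e_{k-1},\ldots,e_1$ in this
order. Just before $e_j$ is revealed, there are $2j$ free half-edges, and $e_j$ is a
uniform pair of them. Let $M$ be $\lambda I$ minus the adjacency matrix of the graph
revealed so far. In subscripts, we identify a half-edge with its vertex. Call a pair
$\{a,a'\}$ of free half-edges \emph{special} if for all $s,s'\in F$, there is a
vector $x$ vanishing at the other free half-edges with
\[
  x_a=s,\qquad x_{a'}=s',\qquad Mx=s'\1_a+s\1_{a'}.
\]
If $j$ is counted by $Z_\lambda$, then $e_j$ is special.

Special pairs are disjoint. Indeed, suppose that $\{a,a'\}$ and $\{a,a''\}$ are
different special pairs. Take $x$ for the first with $(s,s')=(1,0)$, and $y$ for the
second with $(s,s')=(0,1)$. As $M$ is symmetric,
\[
  0=y_{a'}=y^TMx=x^TMy=x_a=1,
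\]
a contradiction. So $e_j$ is special with conditional probability at most
$1/(2j-1)$. With $r=\lceil\delta k/2\rceil$, it follows that
$\P[Z_\lambda\geq r\mid O]\leq(1+\log k)^r/r!$. This decays faster than any power of
$N$, and a union bound over $\Ll(O)$ finishes the proof.
\end{proof}

\subsection{Following an eigenspace as the graph grows}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Consider the graphs $G_n$ of Section~\ref{sec:models} for $n=n_0,n_0+2,\ldots,N$,
where $n_0$ is the least integer above $\sqrt N$ with the parity of $N$. Sums over
$n$ run over these values.

\step{1}{The change in $\Psi$ in one step.}

Fix $\lambda$. Extension by zero identifies $K_\lambda(G_{n-2})[E_n]$ with
$K_\lambda(G_n)[U_n]$, since the vectors in either space vanish at both ends of every
edge that was changed. We can couple the random sets $T$ for the two graphs so that
they agree with probability $1-O(k/n)$. Hence
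\begin{equation}\label{eq:balance}
  \Psi(G_n)-\Psi(G_{n-2})=\rho_{G_n}(U_n)-\rho_{G_{n-2}}(E_n)+O(k^2/n).
\end{equation}

Let $\sigma(G)$ be the average of $\rho_G(N[v])$ over all vertices, and let $\eta(G)$
be the average of $\rho_G(e)$ over all edges. Given $G_n$ and the steps above it,
$\rho_{G_n}(U_n)$ has mean at most $2\sigma(G_n)$, by subadditivity.

Given $G_{n-2}$ and the steps below it, $\rho_{G_{n-2}}(E_n)$ has mean
$d\eta(G_{n-2})+O(1/k)$. To see this, let $\epsilon_j\in[0,2]$ be the expected drop in
dimension caused by pinning a uniform edge after $j$ independent ones. Then
$\eta=\frac1k\sum_{j<k}\epsilon_j$. By \eqref{eq:forward}, the mean in question is
$\frac1k\sum_{j<k}(\epsilon_j+\cdots+\epsilon_{j+d-1})+O(1/n)$.

\step{2}{Two martingales.}

Fix $n_1$, let $\ell=(N-n_1)/2$, and sum \eqref{eq:balance} over $n_1<n\leq N$. Once
we subtract their conditional means, the terms $\rho_{G_n}(U_n)$ are bounded
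martingale differences as $n$ decreases from $N$. In the same way, the terms
$\rho_{G_{n-2}}(E_n)$ give bounded martingale differences as $n$ increases from
$n_1$. Apply Azuma's inequality to the first martingale for each
$\lambda\in\Ll(G_N)$, and to the second for each $\lambda\in\Ll(G_{n_1})$. In each
case the list is known when the martingale starts. Thus, with probability
$1-O(N^{-4})$,
\begin{equation}\label{eq:sum}
  \Psi(G_N)-\Psi(G_{n_1})\leq\sum_{n_1<n\leq N}\bigl(2\sigma(G_n)-d\eta(G_n)\bigr)
  +O\bigl(\ell/k+\sqrt{\ell\log N}\bigr)
\end{equation}
for all $n_1$ and all $\lambda\in\Ll(G_N)\cap\Ll(G_{n_1})$.

\step{3}{Negative drift.}

With probability $1-O(N^{-4})$, in addition to \eqref{eq:sum}, every $G_n$ satisfies
Lemma~\ref{lem:fort}(b) and Lemma~\ref{lem:ranktwo} with $\delta=c_0/2d$. We work on
this event. Suppose that $\lambda$ is conspicuous for $G_n$ and that
$\dim K_\lambda(G_n)>2k+C_0$. Then the support of $K_\lambda(G_n)[T]$ always has more
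than $C_0$ vertices. Averaging Lemma~\ref{lem:staredge} over $T$ gives
\begin{equation}\label{eq:drift}
  d\eta(G_n)-2\sigma(G_n)\geq2c_0-2d\,b(G_n)\geq c_0.
\end{equation}

Let $\mu\geq2k+C_0$, and suppose that $\lambda$ is conspicuous for $G_n$ whenever
$\dim K_\lambda(G_n)>\mu$. We claim that
\begin{equation}\label{eq:mu}
  \dim K_\lambda(G_N)\leq\mu+O(\log N).
\end{equation}
We may assume that the left side exceeds $\mu$. Take the least $n_1\geq n_0$ such
that $\dim K_\lambda(G_n)>\mu$ for all $n_1\leq n\leq N$. By \eqref{eq:sum} and
\eqref{eq:drift},
\[
  \dim K_\lambda(G_N)\leq\dim K_\lambda(G_{n_1})-c_0\ell/2+O(\log N).
\]
If $n_1=n_0$, the right side is negative for large $N$, which is impossible. So
$\dim K_\lambda(G_{n_1-2})\leq\mu$. The identification in Step~1 now gives
$\dim K_\lambda(G_{n_1})\leq\mu+2d+2$, proving \eqref{eq:mu}.

\step{4}{Characteristic zero, then all characteristics.}

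For $\lambda\in\CC$ we may take $\mu=2k+C_0$. This shows that
$m(G_N)\leq C_1\log N$ with probability $1-O(N^{-4})$. Applying this conclusion with
each $n\geq n_0$ in place of $N$, we find that $m(G_n)\leq C_1\log N$ for all these
$n$ with probability $1-O(N^{-3/2})$. We may then take $\mu=C_1\log N+4k+C_0$ for
every $\lambda$ in every field.
\end{proof}

\section{Reconstruction from the eigenvalues of minors}\label{sec:minors}

Write $\chi_G(z)=\det(zI-A)$. Say that $T\subseteq V$ \emph{generates} $G$ if the
lattice $\Lambda_T$ spanned by $\{A^j\1_v: v\in T,\ j\geq0\}$ is all of $\ZZ^V$.

\begin{prop}\label{prop:generate}
Let $t=\lceil C\log n\rceil$ with $C$ large enough. In the uniform model, $t$
independent uniform vertices a.a.s.\ generate $G$.
\end{prop}

We first translate generation into a statement about eigenvectors.

\begin{lem}\label{lem:test}
The set $T$ generates $G$ if and only if $K_\lambda(G)[T]=0$ for every $\lambda$ in
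every field.
\end{lem}

\begin{proof}
An eigenvector that vanishes on $T$ is orthogonal to $\Lambda_T$, so it cannot exist
if $T$ generates. If $T$ does not generate, then $\Lambda_T+p\ZZ^V\neq\ZZ^V$ for some
prime $p$. The annihilator of $\Lambda_T$ in $\Fp^V$ is then nonzero and invariant
under $A$, so it contains an eigenvector. This eigenvector vanishes on $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generate}]
By (F1), we may fix a graph satisfying Theorem~\ref{thm:mult} and
Lemma~\ref{lem:fort}(a). Fix $\lambda$ and add random vertices to $T$ one at a time.
As long as $K_\lambda(G)[T]\neq0$, its support is a nonempty fort, and the next
vertex lowers its dimension with probability at least $c_0$. By a binomial tail
bound, the space is zero after $\lfloor t/2\rfloor$ vertices, except with probability
$n^{-4}$.

Let $T_1$ be the first half of the vertices. A.a.s., no complex eigenvector vanishes
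on $T_1$, so $\Lambda_{T_1}$ has full rank. It then contains $n$ independent vectors
$A^j\1_v$ with $j<n$, and its index is at most $d^{n^2}$ by Hadamard's inequality. If
$p$ does not divide the index, no eigenvector over $\Fp$ vanishes on $T_1$. This
leaves $O(n^3)$ values of $\lambda$, and a.a.s.\ the second half of the vertices
disposes of them all.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $G$ and $G'$ be graphs whose vertex sets contain $T$, and suppose that $T$
generates $G$. If $\chi_{G-U}=\chi_{G'-U}$ for all $U\subseteq T$ with $|U|\leq2$,
then there is an isomorphism from $G$ to $G'$ fixing each vertex of $T$.
\end{lem}

\begin{proof}
The graphs have the same number of vertices. For distinct $u,v\in T$, the resolvent
$R=(zI-A)^{-1}$ satisfies
\[
  R_{uu}=\chi_{G-u}/\chi_G,\qquad R_{uu}R_{vv}-R_{uv}^2=\chi_{G-u-v}/\chi_G,
\]
and $R_{uv}\geq0$ for large $z$. Hence $(A^j)_{uv}=(A'^j)_{uv}$ for all $u,v\in T$
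and $j\geq0$. The families $(A^j\1_v)$ and $(A'^j\1_v)$ therefore have the same Gram
matrix. So $A^j\1_v\mapsto A'^j\1_v$ defines a linear isometry $Q$ with $QA=A'Q$.
Since $T$ generates $G$, the matrix $Q$ has integer entries, and it is thus a signed
permutation matrix. Taking absolute values of the entries in $A'=QAQ^T$ gives the
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
The random vertices in Proposition~\ref{prop:generate} are a.a.s.\ distinct, and the
law of $G$ is invariant under relabeling. So $\{1,\ldots,t\}$ a.a.s.\ generates $G$,
and Lemma~\ref{lem:rigid} applies.
\end{proof}

\section{Reconstruction from a single spectrum}\label{sec:count}

Keep $t$ as in Proposition~\ref{prop:generate}. A \emph{marked graph} is a simple
$d$-regular graph $G$ on $n$ vertices with a sequence of $t$ distinct edges, each
given a direction. Subdivide every marked edge twice to obtain $G^\circ$. We call the
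new vertices $w_1,\ldots,w_{2t}$, taken in their natural order, the \emph{terminals}.

A \emph{plug} is a connected simple graph with a root of degree $d-2$, all of whose
other vertices have degree $d$. Given plugs $\Gamma_1,\ldots,\Gamma_{2t}$, identify
the root of $\Gamma_i$ with $w_i$ for each $i$. The result is a simple $d$-regular
graph $G^+$.

\begin{thm}\label{thm:plugs}
There are deterministic plugs $\Gamma_1,\ldots,\Gamma_{2t}$, with
$O(n^{3/4}\log^4n)$ vertices in all, such that a uniformly random marked graph $G$
a.a.s.\ has the following property. Every marked graph $G'$ for which $(G')^+$ is
cospectral with $G^+$ is isomorphic to $G$.
\end{thm}

\subsection{Plugs and their responses}

Let $P$ be a plug with root $o$, and let $\mathbf n$ be the indicator vector of the
neighbors of $o$. The \emph{response} of $P$ is
\[
  r_P(z)=\mathbf n^T(zI-A_{P-o})^{-1}\mathbf n.
\]
It is a sum of terms $c_i/(z-\theta_i)$ with $c_i>0$, $\sum c_i=d-2$, and
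$\theta_i\in[-d,d]$. In lowest terms it is a ratio of integer polynomials with monic
squarefree denominator. Both polynomials are bounded by $e^{O(|P|)}$ on $[-d,d]$,
where $|P|$ is the number of vertices. Taking Schur complements gives
\begin{equation}\label{eq:schur}
  \chi_{G^+}(z)=\Phi_G\bigl(z;r_{\Gamma_1}(z),\ldots,r_{\Gamma_{2t}}(z)\bigr)
  \prod_i\chi_{\Gamma_i-o}(z),
\end{equation}
where
\[
  \Phi_G(z;y_1,\ldots,y_{2t})=\sum_{U\subseteq\{w_1,\ldots,w_{2t}\}}
  \chi_{G^\circ-U}(z)\prod_{w_i\in U}(-y_i).
\]

Here is one plug, which we call $\pA$. Take the complement of the disjoint union of
an edge and a path on $d$ vertices, and join a root to the $d-2$ inner vertices of
the path.

From plugs $P_1,\ldots,P_k$ we build a larger plug $[P_1,\ldots,P_k]$. Take a
connected simple $d$-regular graph and subdivide one of its edges by a vertex $c$.
We call this the \emph{cap}, and unless we say otherwise it is made from $K_{d+1}$.
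Join a new root to $c$ by $d-2$ internally disjoint paths with $k$ inner vertices
each. At the $j$th inner vertex of each path, attach a copy of $P_j$ by its root.

Solving the resolvent equation along the identical paths gives the continued fraction
\begin{equation}\label{eq:cf}
  r_{[P_1,\ldots,P_k]}=(d-2)\,\varphi_{P_1}\circ\cdots\circ\varphi_{P_k}(x_*),
  \qquad\varphi_P(x)=\frac1{z-r_P(z)-x}.
\end{equation}
Here $x_*(z)$ is $d-2$ times the diagonal entry at $c$ of the resolvent of the cap.
Cutting off the paths just before their $j$th inner vertices gives instead
\[
  q_j=(d-2)\,\varphi_{P_1}\circ\cdots\circ\varphi_{P_{j-1}}(0),\qquad q_1=0.
\]
Write $q_j=N_j/D_j$ in lowest terms with $D_j$ monic. These integer polynomials obey
the same bounds as those of a response.

\begin{lem}\label{lem:cut}
Let $\Gamma=[P_1,\ldots,P_k]$ with any cap, and let $\theta\in\RR$. Evaluate rational
functions in $\RR\cup\{\infty\}$.
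\begin{enumerate}[(a)]
\item If $\theta$ is a pole of $r_{P_j}$, then $r_\Gamma(\theta)=q_j(\theta)$.
\item If $\theta$ is not a pole of any of $r_{P_1},\ldots,r_{P_j}$, then
$q_j(\theta)\neq q_{j+1}(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every nonzero tail of these continued fractions maps the upper half-plane into the
lower one, so it has simple poles with positive residues. Poles therefore never
cancel when a tail is added to a response. It follows that the value of
$\varphi_P(x)$ at $\theta$ is determined by the values of $r_P$ and of the tail $x$
there, and it is $0$ if either is infinite. In (a), the tail of \eqref{eq:cf} starting
at $P_j$ thus vanishes at $\theta$, and we work outward from it. In (b), the maps
$\varphi_{P_1},\ldots,\varphi_{P_j}$ at $z=\theta$ are bijections of
$\RR\cup\{\infty\}$, and $\varphi_{P_j}(0)\neq0$.
\end{proof}

\subsection{Two families of plugs}

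The function $\alpha(z)=z-r_\pA(z)$ increases from $-\infty$ to $\infty$ to the right
of its last pole. Choose an open interval $I$ there on which $0.9<\alpha<1.1$ and
$x_*$ is finite. Let $S_m(z)=U_m(\alpha(z)/2)$, where $U_m$ is the Chebyshev
polynomial of the second kind. Then $\varphi_\pA^m(x)=\infty$ exactly when
$x=S_m/S_{m-1}$. This ratio takes every real value between consecutive zeros of
$S_{m-1}$, and any open interval $J\subseteq I$ contains two such zeros if $m$ is
large. So for every such $J$, there is an $m=m(J)$ such that
\begin{equation}\label{eq:root}
  \text{every continuous real function on $J$ equals $S_m/S_{m-1}$ somewhere in $J$.}
\end{equation}

We write $P^m$ for $m$ consecutive copies of $P$ in a list. By \eqref{eq:root}, the
response of $\pB=[\pA^{m(I)}]$ has a pole in $I$. Next to this pole, fix an open
interval $J\subseteq I$ on which $r_\pB$ is finite and
$|z-r_\pB(z)|\geq100+|x_*(z)|$. For $z\in J$, the maps $\varphi_\pB$ and
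$\varphi_\pA\circ\varphi_\pB$ send $[-2,2]\cup\{x_*(z)\}$ injectively into the
disjoint intervals $[-1/98,1/98]$ and $[0.8,1.2]$, respectively. Also, $\varphi_\pB$
has Lipschitz constant at most $98^{-2}$ on $[-2,2]$.

Let $s=\lceil10\log_2n\rceil$. Let $\Uu$ be the set of $2^s$ lists made by
concatenating $s$ blocks, each equal to $(\pB)$ or $(\pA,\pB)$. For $u\in\Uu$, put
$x_u=r_{[u]}/(d-2)$. By the previous paragraph, for each $z\in J$ the numbers $x_u(z)$
are distinct points of $[-2,2]$.

The \emph{row plugs} are $\mathsf R_u=[\pA^{m(J)},u]$ for $u\in\Uu$. They have
$O(\log n)$ vertices. By \eqref{eq:root}, we can choose a pole $\theta_u\in J$ of the
response of $\mathsf R_u$, and $x_u=S_m/S_{m-1}$ at this point. Hence \emph{the $2^s$
numbers $\theta_u$ are distinct}. Each is an algebraic integer of degree $O(\log n)$
whose conjugates lie in $[-d,d]$.

The \emph{column plugs} are $\mathsf C_u=[\pB^L,u]$, where
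$L=\lceil C_2\sqrt n\log^2n\rceil$ and $C_2$ is a large constant. They have $O(L)$
vertices, and their responses are finite on $J$. We now show that the values of these
responses have no small common denominator.

We use the absolute logarithmic height $h(x)=\sum_vn_v\log^+|x|_v$. The sum is over the
places of a number field $\mathbb K$ containing $x$, the absolute values extend the
usual ones on $\QQ$, and $n_v=[\mathbb K_v:\QQ_v]/[\mathbb K:\QQ]$. Recall that
$h(1/x)=h(x)$, that $h(xy)\leq h(x)+h(y)$, and that
$h(x\pm y)\leq h(x)+h(y)+\log2$ \cite[Section~1.5]{BG}. If an integer polynomial $f$ is
bounded by $e^M\geq1$ on $[-d,d]$, then $h(f(\theta_u))\leq M$.

\begin{lem}\label{lem:height}
Let $n$ be large, let $\theta$ be one of the numbers $\theta_{u}$, and let
$\gamma\in\QQ(\theta)$ be a nonzero algebraic integer with $h(\gamma)\leq n\log n$.
Then $\gamma\,r_{\mathsf C_u}(\theta)$ is an algebraic integer for at most $\sqrt n$
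lists $u\in\Uu$.
\end{lem}

\begin{proof}
Evaluate everything at $z=\theta$. Put $\beta=\theta-r_\pB(\theta)$ and
$y_u=\varphi_\pB^L(x_u)$, so that $r_{\mathsf C_u}=(d-2)y_u$. We have $h(\beta)=O(1)$
and $h(x_u)=O(\log n)$. The quantity
\[
  \Theta(x,x')=\frac{(x^2-\beta x+1)(x'^2-\beta x'+1)}{(x-x')^2}
\]
is unchanged when $\varphi_\pB(x)=1/(\beta-x)$ is applied to both arguments. Thus
$h(\Theta(y_u,y_{u'}))=O(\log n)$ for $u\neq u'$.

Suppose that $|y|_v\geq|y'|_v$. At a finite place, $|y'|_v>\max(1,|\beta|_v)$ implies
$|\Theta(y,y')|_v\geq|y'|_v^2$. At an infinite place, $|y'|_v\geq4\max(1,|\beta|_v)$
implies $|\Theta(y,y')|_v\geq|y'|_v^2/16$. Summing over all places,
\begin{equation}\label{eq:gcd}
  \sum_vn_v\log^+\min\bigl(|y_u|_v,|y_{u'}|_v\bigr)=O(\log n)\qquad(u\neq u').
\end{equation}
On the other hand, $0<|y_u-y_{u'}|\leq4\cdot98^{-2L}$ at the given real place, whose
weight is at least $c/\log n$. Considering the height of $1/(y_u-y_{u'})$, we see that
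\begin{equation}\label{eq:tall}
  h(y_u)\geq c'L/\log n\quad\text{for all but at most one $u$.}
\end{equation}

Suppose that $(d-2)\gamma y_u$ is integral for $M=\lceil\sqrt n\,\rceil$ lists $u$.
Discard the exception to \eqref{eq:tall}. For each of the $O(\log n)$ infinite places,
also discard a list that maximizes $|y_u|_v$ among the original $M$. At least $M/2$
lists remain, and we sum their heights place by place. At a finite place, the largest
term is at most $\log^+|1/((d-2)\gamma)|_v$. Every other term, and every term at an
infinite place, is the smaller member of a pair as in \eqref{eq:gcd}. Therefore
\[
  \frac M2\cdot\frac{c'L}{\log n}\leq h\bigl((d-2)\gamma\bigr)+O(M^2\log n)=O(n\log n),
\]
with constants that do not depend on $C_2$. This is false if $C_2$ is large.
\end{proof}

\subsection{An entropy sieve}

The next proposition involves no random graphs.

\begin{prop}\label{prop:sieve}
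Fix $C$ and let $n$ be large. Let $\Xx$ be a set of at most $e^{Cn\log n}$ pairs
$(f,g)$, where $f$ and $g$ are vectors of integer polynomials, all of one length.
Suppose that every entry has degree at most $Cn$ and is bounded by $e^{Cn}$ on
$[-d,d]$. Then there are plugs $P_1,\ldots,P_k$, with $O(n^{3/4}\log^3n)$ vertices in
all, such that for $\Gamma=[P_1,\ldots,P_k]$ with any cap, the map
\[
  (f,g)\mapsto f-r_\Gamma\,g
\]
takes at least $\bigl(1-O(\log^{-2}n)\bigr)|\Xx|$ values on $\Xx$.
\end{prop}

\begin{proof}
Let $k_1=\lceil n^{3/4}\log^2n\rceil$, $k_2=\lceil n^{1/4}\log n\rceil$, and
$k=k_1+k_2$. Let $\omega=(u_0,\ldots,u_k)$ be independent uniform elements of $\Uu$. Put
\[
  P_j=\mathsf R_{u_j}\quad(1\leq j\leq k_1),\qquad
  P_j=\mathsf C_{u_j}\quad(k_1<j\leq k),\qquad\theta=\theta_{u_0}.
\]
These plugs have the stated total size. The number $\theta$ is used only in the
analysis. It takes no value with probability more than $n^{-10}$.

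\step{1}{What the plug reveals.}

Let $p_j$ be the monic denominator of $r_{P_j}$. For $X=(f,g)\in\Xx$, define
\[
  X_j=D_jf-N_jg,\qquad Y_j=X_j\bmod p_j.
\]
Suppose that $f-r_\Gamma g=f'-r_\Gamma g'$. Writing $r_\Gamma=N/D$ in lowest terms, we
have $D(f-f')=N(g-g')$. By Lemma~\ref{lem:cut}(a), $D_j(f-f')-N_j(g-g')$ vanishes at
every root of $p_j$, and these roots are simple. So $f-r_\Gamma g$ determines
$Y=(Y_1,\ldots,Y_k)$, whatever the cap. It suffices to show that $Y$ takes enough
values for some $\omega$.

Let $X$ be uniform on $\Xx$ and independent of $\omega$. Entropies $H$ are computed for
fixed $\omega$ and then averaged over $\omega$. Note that $X_j$ and
$Y_{<j}=(Y_1,\ldots,Y_{j-1})$ depend on $\omega$ only through $u_1,\ldots,u_{j-1}$.
With $X(\theta)=(f(\theta),g(\theta))$, define the nonincreasing sequence
\[
  H_j=H\bigl(X(\theta)\mid Y_1,\ldots,Y_j\bigr).
\]

\step{2}{The rows make $H_j$ small.}

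Let $a_j=H(Y_j\mid Y_{<j})$, so that $\sum_ja_j\leq\log|\Xx|$. For $j\leq k_1$, we can
exchange $u_0$ and $u_j$. Since $Y_j$ determines $X_j(\theta_{u_j})$, this gives
\[
  H\bigl(X_j(\theta)\mid Y_{<j}\bigr)=H\bigl(X_j(\theta_{u_j})\mid Y_{<j}\bigr)\leq a_j.
\]
The probability that $\theta$ is a root of $p_1\cdots p_{k_1}$ is $O(n^{-9})$. Outside
this event, Lemma~\ref{lem:cut}(b) shows that $X_j(\theta)$ and $X_{j+1}(\theta)$
determine $X(\theta)$ for each $j<k_1$. Hence $H_{k_1}\leq a_j+a_{j+1}+o(1)$. Averaging
over $j$,
\begin{equation}\label{eq:rows}
  H_{k_1}=O(n\log n/k_1).
\end{equation}

\step{3}{Each column lowers $H_j$ as long as $X_j$ is uncertain.}

Let $j>k_1$. Let $Z_j$ be the vector $r_{P_j}(\theta)X_j(\theta)$, taken modulo the
algebraic integers of $\QQ(\theta)$. For fixed $\omega$, it is a function of
$X(\theta)$. It is also a function of $Y_j$, because $p_j$ is monic and $p_jr_{P_j}$ is
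an integer polynomial. Now $H_{j-1}-H_j$ is the mutual information of $X(\theta)$ and
$Y_j$ given $Y_{<j}$, so
\[
  H_{j-1}-H_j\geq H(Z_j\mid Y_{<j}).
\]
Let $X'$ be an independent copy of $X$ conditional on $\omega$ and $Y_{<j}$, and define
$X_j'$ and $Z_j'$ from it. Since $-\log x\geq1-x$, we have
$H(Z_j\mid Y_{<j})\geq\P[Z_j\neq Z_j']$.

The difference $X_j-X_j'$ is independent of $(u_0,u_j)$. Suppose that it has a nonzero
entry $\Delta$. This polynomial has degree $O(n)$, so $\Delta(\theta)\neq0$ with
probability $1-O(n^{-9})$. Also $h(\Delta(\theta))=O(n)$. By Lemma~\ref{lem:height},
$\Delta(\theta)r_{P_j}(\theta)$ then fails to be integral with probability
$1-O(n^{-9})$. Writing $\pi_j=\P[X_j\neq X_j']$, we conclude that
\begin{equation}\label{eq:cols}
  H_{j-1}-H_j\geq\pi_j/2.
\end{equation}

\step{4}{Counting values.}

Let $X''$ be an independent copy of $X$ conditional on $\omega$ and all of $Y$. By
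Jensen's inequality, further conditioning can only raise the probability that two
conditionally independent copies agree. So $\P[X_j\neq X_j'']\leq\pi_j$ for $j>k_1$.
The rational functions $q_j$ and $q_{j+1}$ are different, and so $X_j$ and $X_{j+1}$
determine $X$. Thus $\P[X\neq X'']\leq\pi_j+\pi_{j+1}$ for $k_1<j<k$. Averaging over
$j$ and applying \eqref{eq:cols} and \eqref{eq:rows},
\[
  \P[X\neq X'']\leq\frac{4H_{k_1}}{k_2-1}
  =O\Bigl(\frac{n\log n}{k_1k_2}\Bigr)=O(\log^{-2}n).
\]
Finally, $\P[X=X''\mid\omega]$ is exactly the number of values of $Y$ divided by
$|\Xx|$.
\end{proof}

\subsection{Counting spectra}

\begin{proof}[Proof of Theorem~\ref{thm:plugs}]
Let $\Mm$ be the set of isomorphism classes of marked graphs, and let $M_n$ be the
number of labeled marked graphs. By (F4), $|\Mm|\leq(1+o(1))M_n/n!$. Each class has
probability at most $n!/M_n$. So the class of a uniformly random marked graph is within
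$o(1)$ of uniform on $\Mm$ in total variation.

Suppose that an eigenvector of $G^\circ$, over any field, vanishes at all terminals. By
the eigenvalue equations at the terminals, it vanishes at both ends of every marked
edge. Its restriction to $G$ is then an eigenvector of $G$. The initial vertices of the
marked edges are within $o(1)$ of independent and uniform in total variation. By
Proposition~\ref{prop:generate} and Lemma~\ref{lem:test}, the terminals therefore
a.a.s.\ generate $G^\circ$.

Let $\Mm_0$ be the set of classes for which this holds and $G$ is connected. Then
$|\Mm_0|=(1-o(1))|\Mm|$. By Lemma~\ref{lem:rigid}, the polynomials $\Phi_G$ for
$G\in\Mm_0$ are distinct.

We now eliminate $y_1,\ldots,y_{2t}$ in turn. At stage $i$, we have a set of integer
polynomials in $z,y_i,\ldots,y_{2t}$, of degree at most one in each $y$-variable. Write
each as $f-y_ig$, and view $f$ and $g$ as vectors of polynomials in $z$, indexed by the
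monomials in the later variables. Choose $\Gamma_i$ by Proposition~\ref{prop:sieve},
substitute $y_i=r_{\Gamma_i}$, and multiply by the denominator of $r_{\Gamma_i}$. At
the start there are $e^{O(n\log n)}$ polynomials, and their entries have degree $O(n)$
and are bounded by $e^{O(n)}$ on $[-d,d]$. The plugs have $o(n)$ vertices in all, so one
constant $C$ serves at every stage.

By \eqref{eq:schur}, the graphs $G^+$ for $G\in\Mm_0$ have at least
\begin{equation}\label{eq:many}
  \bigl(1-O(\log^{-2}n)\bigr)^{2t}|\Mm_0|=(1-o(1))|\Mm|
\end{equation}
different spectra. It follows that only $o(|\Mm|)$ classes in $\Mm$ give the same
spectrum as another class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $N$ be large with $dN$ even. Choose $n\equiv N\pmod 2$ so that $N-n$ is about
$C'N^{3/4}\log^4N$. If $C'$ is large, the graphs $G^+$ above have a common number
$N'\leq N$ of vertices.

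Rebuild the cap of the last plug $\Gamma_{2t}$ from a connected $d$-regular graph on
$d+1+N-N'$ vertices. Since $d(d+1)$, $dN$, and $dN'$ are all even, a circulant graph of
this kind exists. Proposition~\ref{prop:sieve} allows any cap, so \eqref{eq:many} still
holds. We obtain $(1-o(1))|\Mm|\geq(1-o(1))g_d(n)$ different spectra of connected simple
$d$-regular graphs on exactly $N$ vertices. By (F4),
\[
  g_d(N)/g_d(n)=\exp\bigl(O((N-n)\log N)\bigr)=\exp\bigl(O(N^{3/4}\log^5N)\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{CEGHR}
\small
\bibitem[BS]{BS} \'A.~Backhausz and B.~Szegedy. On large-girth regular graphs and
random processes on trees. \emph{Random Structures Algorithms} 53 (2018).

\bibitem[Bol]{Bol} B.~Bollob\'as. The asymptotic number of unlabelled regular graphs.
\emph{J. London Math. Soc.} 26 (1982).

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler. \emph{Heights in Diophantine Geometry}.
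Cambridge University Press, 2006.

\bibitem[CEGHR]{CEGHR} A.~Coja-Oghlan, A.~Erg\"ur, P.~Gao, S.~Hetterich, and
M.~Rolvien. The rank of sparse random matrices. arXiv:1906.05757.

\bibitem[DJPP]{DJPP} I.~Dumitriu, T.~Johnson, S.~Pal, and E.~Paquette. Functional limit
theorems for random regular graphs. \emph{Probab. Theory Related Fields} 156 (2013).

\bibitem[Fri]{Fri} J.~Friedman. A proof of Alon's second eigenvalue conjecture and
related problems. \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem[Gal]{Gal} P.~X. Gallagher. A larger sieve. \emph{Acta Arith.} 18 (1971).

\bibitem[Gre]{Green} M.~Green. Restrictions of linear series to hyperplanes, and some
results of Macaulay and Gotzmann. In \emph{Lecture Notes in Math.} 1389, Springer, 1989.

\bibitem[HHW]{HHW} Y.~He, J.~Huang, and X.~Wang. Bulk universality of random regular
graphs. arXiv:2610.08127.

\bibitem[HMZ]{HMZ} R.~van der Hofstad, N.~M\"uller, and H.~Zhu. The rank of sparse
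symmetric matrices over arbitrary fields. arXiv:2301.12978.

\bibitem[Hua]{Huang} J.~Huang. Invertibility of adjacency matrices for random
$d$-regular graphs. \emph{Duke Math. J.} 170 (2021).

\bibitem[HMY]{HMY} J.~Huang, T.~McKenzie, and H.-T. Yau. Ramanujan property and edge
universality of random regular graphs. arXiv:2412.20263.

\bibitem[HY]{HY} J.~Huang and H.-T. Yau. Spectrum of random $d$-regular graphs up to the
edge. \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem[Joh]{Joh} T.~Johnson. \emph{Eigenvalue fluctuations for random regular graphs}.
PhD thesis, University of Washington, 2014. arXiv:1406.7043.

\bibitem[JP]{JP} T.~Johnson and S.~Pal. Cycles and eigenvalues of sequentially growing
random regular graphs. \emph{Ann. Probab.} 42 (2014).

\bibitem[KK]{KK} I.~Koval and M.~Kwan. Exponentially many graphs are determined by their
spectrum. \emph{Q. J. Math.} 75 (2024).

\bibitem[Lee]{Lee} J.~Lee. Mesoscopic eigenvalue statistics for random regular graphs: a
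case study. arXiv:2611.09215.

\bibitem[LZ]{LZ} T.~Lyons and W.~Zheng. A crossing estimate for the canonical process on
a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

\bibitem[M\'es]{Mes} A.~M\'esz\'aros. The distribution of sandpile groups of random
regular graphs. \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem[NW]{NW} H.~Nguyen and M.~M. Wood. Random integral matrices: universality of
surjectivity and the cokernel. \emph{Invent. Math.} 228 (2022).

\bibitem[OAI]{OAI} OpenAI. GOE bulk universality for fixed-degree random regular graphs.
Preprint, github.com/openai/math, 2026.

\bibitem[vDH]{vDH} E.~van Dam and W.~Haemers. Which graphs are determined by their
spectrum? \emph{Linear Algebra Appl.} 373 (2003).

\bibitem[VV]{VV} N.~Van de Berg and A.~Van Werde. Are sparse graphs typically determined
by their spectrum? arXiv:2602.22757.

\bibitem[WX]{WX} W.~Wang and C.-X. Xu. A sufficient condition for a family of graphs
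being determined by their generalized spectra. \emph{European J. Combin.} 27 (2006).

\bibitem[Wor]{Wor} N.~Wormald. Models of random regular graphs. In \emph{Surveys in
Combinatorics, 1999}, Cambridge University Press.

\bibitem[Xia]{Xiang} Z.~Xiang. Almost all graphs are determined by their generalized
spectrum. arXiv:2610.11047.
\end{thebibliography}

\end{document}
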